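\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{On the susceptibility and the local central limit theorem\\ for Ising ferromagnets below the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an Ising ferromagnet on $\Z^d$, $d\ge3$, with any irreducible, translation invariant, absolutely summable pair potential has finite susceptibility at every temperature below the critical one. Consequently the local central limit theorem holds unconditionally away from the critical point. The susceptibility bound extends to weighted graphs of isoperimetric dimension greater than two.
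\end{abstract}

\section{Introduction}

Dobrushin and Tirozzi \cite{DT}, motivated by the equivalence of ensembles, showed that for a finite range spin system the local central limit theorem follows from the integral one. Their result was extended to long range potentials with sufficiently fast decay in \cite{CCT}, and to absolutely summable potentials at high temperature in \cite{EM}. Procacci and Scoppola \cite{PS} then proved it for all absolutely summable pair potentials and all temperatures. These theorems assume the integral central limit theorem, with a variance proportional to the volume. To apply them one has to know where in the phase diagram that assumption holds.

For ferromagnets, Newman \cite{Ne} reduced the question to the finiteness of the susceptibility $\chi=\sum_x\av{\sigma_0;\sigma_x}^+$. In a nonzero field, finiteness follows from the GHS inequality. Above the critical temperature it is the sharpness theorem of Aizenman, Barsky and Fern\'andez \cite{ABF}; see \cite{LSXX} for recent quantitative normal approximations in that regime. There remains the ordered phase, $\beta>\beta_c$ at zero field. Duminil-Copin, Goswami and Raoufi \cite{DGR} settled it for the nearest neighbour model on $\Z^d$, $d\ge3$, by an argument which extends to finite range and rests on slab percolation and coarse graining \cite{Bo,Pi}. For potentials of infinite range, the results known to us need a low temperature and a specific decay of the potential, see e.g.\ \cite{IN,ABMRW}. Moreover the statement can be false. For suitable one-dimensional models with $1/r^2$ decay, Imbrie and Newman \cite{IN} found an intermediate ordered phase whose truncated correlations are not summable.

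Here we show that no such intermediate phase exists in dimension $d\ge3$, whatever the summable ferromagnetic potential. This gives the local central limit theorem at every point of the phase diagram other than the critical one. Our proof involves no coarse graining, and uses the geometry only through an isoperimetric inequality. It therefore also covers slowly decaying potentials in $d=1,2$ and all transitive graphs of at least cubic growth. To our knowledge the result is new in these cases as well.

We use the random current and random cluster representations together with several earlier ideas. Proposition \ref{iso} is a linearized form of the Lebowitz--Pfister proof that the surface tension is positive \cite{LP}, which also underlies \cite{Bo,Se}. Proposition \ref{spr} adapts a principle of supercritical Bernoulli percolation, that a finite cluster rarely has many contacts with the infinite one; compare \cite{KZ,HH,DERST}. Proposition \ref{xor} builds on the relation between double currents and the product of two Ising replicas, see \cite{Li}. Section 5 uses the coupling with uniform even subgraphs \cite{GJ}. The step that passes from cluster estimates to truncated correlations is the combination of Propositions \ref{shield} and \ref{xor}.

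The method has limits. It does not treat rapidly decaying potentials in $d=2$, nor the chain with decay $r^{-a}$ for $3/2\le a<2$. For finite range potentials on $\Z^d$ it gives a slower decay of correlations than \cite{DGR}.

\section{The model}

Let $V$ be a countable set, with a spin $\sigma_x\in\{-1,1\}$ at each $x\in V$. The pair potential is symmetric, vanishes on the diagonal, and is ferromagnetic and absolutely summable. After rescaling the temperature we may assume
\begin{equation}\label{sum}
J_{xy}\ge0,\qquad \sum_{y}J_{xy}\le1\quad\text{for all }x\in V.
\end{equation}
We write $J(A,B)=\sum_{x\in A,\,y\in B}J_{xy}$, and denote by $\operatorname{dist}$ the distance in the graph whose edges are the pairs with $J_{xy}>0$. For $\La\subset V$ finite, $\beta>0$ and $h\ge0$, the Gibbs measure $\PP^+_\La$ with plus boundary condition is proportional to
\begin{equation}
\exp\Big\{\beta\sum_{\{x,y\}\subset\La}J_{xy}\sigma_x\sigma_y+\sum_{x\in\La}\big(\beta J(x,V\setminus\La)+h\big)\sigma_x\Big\}.
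\end{equation}
Its expectation is $\av{\cdot}^+_\La$, and its limit as $\La\uparrow V$ is the plus state $\PP^+$, with expectation $\av{\cdot}^+$. A semicolon denotes a covariance.

Our geometric assumption is that, for some $\kappa>0$ and $\alpha\in(1/2,1]$,
\begin{equation}\label{isop}
J(B,V\setminus B)\ge\kappa|B|^\alpha\qquad\text{for every finite }B\subset V.
\end{equation}
It holds in the following cases.
\begin{itemize}
\item $V=\Z^d$, $J_{xy}=J(x-y)$, and the support of $J$ contains three linearly independent vectors. Apply the isoperimetric inequality of $\Z^3$ in each coset of the subgroup they generate, to get $\alpha=2/3$. This includes every irreducible potential in $d\ge3$.
\item $V=\Z^d$, $d\ge1$, and $J_{xy}\ge c|x-y|^{-d-s}$ with $0<s<d/2$. Each $x\in B$ has $|B|$ points outside $B$ within distance $C|B|^{1/d}$, so $\alpha=1-s/d$.
\item The nearest neighbour potential on a transitive graph of at least cubic growth, with $\alpha=2/3$ (see \cite{LyP}), or on a nonamenable graph of bounded degree, with $\alpha=1$.
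\end{itemize}

When $V=\Z^d$ and $J$ is translation invariant, let $\beta_c$ be the infimum of the $\beta$ for which $\av{\sigma_0}^+>0$ at $h=0$. Put $\La_n=[-n,n]^d\cap\Z^d$ and $S_n=\sum_{x\in\La_n}\sigma_x$.

\begin{definition}
Let $\PP_n$ be a sequence of measures and let $D_n$ be the variance of $S_n$ under $\PP_n$. The local central limit theorem holds with variance $\chi$ if $D_n/|\La_n|\to\chi\in(0,\infty)$ and
\begin{equation}\label{lclt}
\lim_{n\to\infty}\ \sup_{p\ \rm odd}\Big|\frac{\sqrt{D_n}}2\,\PP_n(S_n=p)-\frac{e^{-z_n(p)^2/2}}{\sqrt{2\pi}}\Big|=0,
\qquad z_n(p)=\frac{p-\EE_n(S_n)}{\sqrt{D_n}}.
\end{equation}
\end{definition}

The factor $1/2$ accounts for the span of $S_n$, whose values are odd. Our results are the following two theorems.

\begin{theorem}\label{T1}
Let $J$ be a translation invariant potential on $\Z^d$ satisfying \eqref{sum} and \eqref{isop}; for $d\ge3$, any irreducible $J$ satisfying \eqref{sum} will do. Let $\beta>0$, $h\ge0$ and $(\beta,h)\ne(\beta_c,0)$. Then $\chi=\sum_x\av{\sigma_0;\sigma_x}^+$ is finite, and the local central limit theorem holds with variance $\chi$, both for $\PP_n=\PP^+_{\La_n}$ and for $\PP_n=\PP^+$.
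\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{sum} and \eqref{isop}, and let $h=0$. Suppose that $\av{\sigma_x}^+\ge m_0>0$ for all $x\in V$ at some inverse temperature $\beta_0$. Then for every $\beta>\beta_0$ there are $C,c>0$ such that, for all finite $\La$, all $o\in\La$ and all $r\ge0$,
\begin{equation}\label{main}
\sum_{x\in\La:\ \operatorname{dist}(o,x)\ge r}\av{\sigma_o;\sigma_x}^+_\La\le C\exp\big(-c\,r^{2\alpha-1}\big).
\end{equation}
The same bound holds in the plus state. The constants depend only on $\kappa,\alpha,m_0,\beta_0,\beta$, and are uniform for $\beta$ in compact subsets of $(\beta_0,\infty)$.
\end{theorem}

The case $r=0$ bounds the susceptibility. On nonamenable graphs \eqref{main} is an exponential decay, summed over all distant sites. The GHS inequality gives $\partial_\beta\av{\sigma_o}^+_\La\le\sum_x\av{\sigma_o;\sigma_x}^+_\La$, so the theorem also shows that the spontaneous magnetization is locally Lipschitz on $(\beta_0,\infty)$.

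\section{Preliminaries}

Fix a finite $\La$ and $o\in\La$, and let $h=0$. We represent the boundary by a ghost vertex $g$, with $\sigma_g=1$ and $J_{xg}=J(x,V\setminus\La)$. For $A\subset\La$ we set
\[
A^c=(\La\cup\{g\})\setminus A,
\]
so that $\kappa|A|^\alpha\le J(A,A^c)\le|A|$. In particular $\kappa\le1$. The \emph{model off $A$} is obtained by deleting $A$ and all the edges touching it. For a function $t$ on vertices, $t(B)$ stands for $\sum_{v\in B}t_v$. We need three groups of standard facts.

\medskip\noindent\emph{Correlation inequalities.} Suppose all fields are nonnegative. Correlations increase with the couplings and the fields (Griffiths). The magnetization is concave in the fields, and truncated two-point functions are nonnegative and decrease with the fields (FKG and GHS \cite{GHS}). If $\av\cdot'$ is obtained from $\av\cdot$ by raising the fields, then by Lebowitz's consequence of the Ginibre inequality \cite{Le},
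\begin{equation}\label{leb}
\av{\sigma_x\sigma_y}'-\av{\sigma_x\sigma_y}\ge\big|\av{\sigma_x}'\av{\sigma_y}-\av{\sigma_y}'\av{\sigma_x}\big|.
\end{equation}

\noindent\emph{Random clusters} \cite{Gr}. The measure $\phi_A$ gives a set $\omega$ of open edges of the model off $A$ a weight proportional to
$2^{k(\omega)}\prod_{e\in\omega}(e^{2\beta J_e}-1)$,
where $k(\omega)$ counts the clusters not containing $g$. We write $\phi=\phi_\emptyset$. The spins are recovered by assigning $+1$ to the cluster $I$ of $g$ and independent fair signs to the other clusters. Given all other edges,
\begin{equation}\label{fe}
e^{-2\beta J_e}\le\phi_A(e\text{ is closed}\mid\cdot)\le\frac2{1+e^{2\beta J_e}}\le e^{-\beta J_e}.
\end{equation}

\noindent\emph{Random currents} \cite{GHS,Ai}. A current $\n$ assigns a nonnegative integer to each edge and has weight $W(\n)=\prod_e(\beta J_e)^{\n_e}/\n_e!$. Let $\partial\n$ be the set of vertices of $\La$ at which $\n$ has odd total degree; the ghost is not counted. Put $Z=\sum_{\partial\n=\emptyset}W(\n)$. For $x\ne o$ the switching lemma gives
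\begin{equation}\label{sw}
\av{\sigma_o;\sigma_x}^+_\La=\frac1{Z^2}\sum_{\partial\n_1=\{o,x\},\ \partial\n_2=\emptyset}W(\n_1)W(\n_2)\,\one\{o\nleftrightarrow g\text{ in }\n_1+\n_2\}.
\end{equation}

We decompose \eqref{sw} according to the cluster of $o$ formed by the edges on which $\n_1$ is odd, which we call the odd cluster. For $A\subset\La$ define
\begin{equation}
\rho_x(A)=\frac1Z\sum_{\partial\n=\{o,x\}}W(\n)\,\one\{\text{the odd cluster of $o$ is }A\},\qquad
Q(A)=\PP(A\nleftrightarrow g\text{ in }\n+\n').
\end{equation}
In the definition of $Q(A)$, the currents $\n$ and $\n'$ are independent and sourceless, with laws proportional to $W$. The first lives on the whole graph and the second lives off $A$.

On the event in \eqref{sw}, the odd cluster $A$ avoids $g$, and it contains $x$ by parity. Given $\n_1$ on the edges touching $A$, its restriction off $A$ is a sourceless current. Discarding the edges of $\n_1$ that touch $A$ can only destroy connections. Therefore
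\begin{equation}\label{dec}
\av{\sigma_o;\sigma_x}^+_\La\le\sum_{A\subset\La}\rho_x(A)\,Q(A).
\end{equation}
Both theorems follow from the next lemma, which bounds the two factors.

\begin{lemma}\label{key}
Under the hypotheses of Theorem \ref{T2} there are constants $C,c>0$, with the dependence stated there, such that:
\begin{itemize}
\item[\rm(a)] for every nonempty $A\subset\La$,
\begin{equation}Q(A)\le\exp\big(-c|A|^{2\alpha-1}\big);\end{equation}
\item[\rm(b)] for every $k\ge1$,
\begin{equation}\sum_{x\ne o}\ \sum_{A\subset\La,\ |A|\le k}\rho_x(A)\le Ck^4.\end{equation}
\end{itemize}
\end{lemma}

\noindent{\bf Proof of Theorem \ref{T2}}. If $\rho_x(A)>0$, then $A$ is connected and contains $o$ and $x$, so $|A|>\operatorname{dist}(o,x)$. By \eqref{dec} and the lemma, the terms $x\ne o$ of \eqref{main} add up to at most $\sum_{k>r}Ck^4\exp(-ck^{2\alpha-1})$. The term $x=o$ is at most $1$. Since $\alpha>1/2$, this gives \eqref{main} with new constants. Fatou's lemma gives the bound in the plus state. \qed

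\noindent{\bf Proof of Theorem \ref{T1}}. Write $G(x)=\av{\sigma_0;\sigma_x}^+$ and $N=|\La_n|$. For $h>0$, concavity in the field gives $\chi\le1/h$. For $h=0$, finiteness of $\chi$ is \cite{ABF} if $\beta<\beta_c$, and is Theorem \ref{T2} with any $\beta_0\in(\beta_c,\beta)$ if $\beta>\beta_c$. Also $\chi\ge G(0)>0$.

By GHS, the covariance of $\sigma_x$ and $\sigma_y$ under $\PP_n$ lies between $0$ and $G(y-x)$. By monotonicity in the volume, for fixed $y-x$ it converges to $G(y-x)$, uniformly over $x$ at distance at least $\sqrt n$ from the complement of $\La_n$. Hence $D_n/N\to\chi$.

For the integral limit we follow \cite{Ne}. Cut $\La_n$ along a grid of mesh $\ell$, let $Y_j$ be the total spin in the $j$-th cell, and put $\Delta_n=\sum_{i<j}\operatorname{Cov}(Y_i,Y_j)$. Then
\[
\limsup_n\Delta_n/N\le\sum_x\min(1,|x|_1/\ell)\,G(x),
\]
which tends to $0$ as $\ell\to\infty$. Newman's inequality for FKG measures states that
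\[
\Big|\EE_n\big(e^{i\xi S_n}\big)-\prod_j\EE_n\big(e^{i\xi Y_j}\big)\Big|\le\xi^2\Delta_n.
\]
The $Y_j$ are bounded and their variances add up to $D_n-2\Delta_n$. Letting $n\to\infty$ and then $\ell\to\infty$, we find that the characteristic function $\psi_n(\xi)$ of $(S_n-\EE_nS_n)/\sqrt{D_n}$ converges to $e^{-\xi^2/2}$.

For the local limit we use a decimation, as in \cite{CCT,PS}. Add the field $h$ to the ghost couplings. By \eqref{fe} the random cluster measure is dominated by independent percolation. Put $q=e^{-2\beta-2h}$ and $\tilde\La=\La_n\cap r_0\Z^d$, with $r_0$ so large that $\beta\sum_{y\in r_0\Z^d}J(y)\le q/16$. In the independent percolation, the sites of $\tilde\La$ have no open edge leaving $\tilde\La$ independently of each other, each with probability at least $q$. The number of open edges inside $\tilde\La$ is a sum of independent Bernoulli variables with mean at most $q|\tilde\La|/16$. By Chernoff's bound, with probability at least $1-2e^{-cN}$ there are at least $q|\tilde\La|/4$ isolated sites. These carry independent fair signs, so
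\begin{equation}\label{cf}
|\EE_n(e^{i\xi S_n})|\le e^{-cN\xi^2}+2e^{-cN}\qquad(|\xi|\le\pi/2).
\end{equation}
For $\PP^+$, argue in a larger box and pass to the limit. By Fourier inversion, the supremum in \eqref{lclt} is at most
\[
\int_{\mathbb R}\big|\psi_n(\xi)\one\{|\xi|\le\pi\sqrt{D_n}/2\}-e^{-\xi^2/2}\big|\,d\xi.
\]
This tends to $0$ by \eqref{cf} and dominated convergence. \qed

It remains to prove Lemma \ref{key}.

\section{Proof of Lemma \ref{key}, part (a)}

We fix an intermediate inverse temperature $\beta_1$ and two constants:
\begin{equation}
\delta=\min\Big\{1,\frac{\beta-\beta_0}2\Big\},\qquad\beta_1=\beta-\delta,\qquad c_0=\frac{m_0^2(\beta_1-\beta_0)}{2\beta_1},\qquad c_1=\delta c_0\le\frac12.
\end{equation}
For $F\subset\La$ and $v\in F^c$, let $m_v(F)$ be the magnetization at $v$ in the model off $F$ \emph{at inverse temperature $\beta_1$}. Thus $m_g(F)=1$, and $m_v(F)$ decreases as $F$ grows. All other measures are at inverse temperature $\beta$, unless stated otherwise.

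\subsection{Magnetization along a free boundary}

Deleting $F$ may destroy the order near some parts of $F$. The first proposition says that a definite amount of order survives along its boundary.

\begin{proposition}\label{iso}
For every $F\subset\La$ and every $t:F^c\to[0,\infty)$,
\begin{equation}\label{isoeq}
\sum_{v\in F^c}\big(J(F,v)+t_v\big)\,m_v(F)\ \ge\ c_0\min_{F\subset B\subset\La}\big[J(B,B^c)+t(B^c)\big].
\end{equation}
\end{proposition}

\pf Put $w_v=J(F,v)+t_v$ and call $M$ the minimum in \eqref{isoeq}. For $s\in[\beta_0,\beta_1]$, consider the model off $F$ at inverse temperature $s$, and define for $x\in F^c$
\[
b_x=\av{\sigma_x},\qquad a_x=\sum_{v\in F^c}w_v\av{\sigma_x;\sigma_v},\qquad X(s)=\sum_{v\in F^c}w_vb_v.
\]
Adding the field $sw$ has at least the effect of restoring $F$ with all its spins equal to $+1$. It therefore produces magnetizations at least $m_0$. By concavity in the field,
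\begin{equation}\label{ab}
b_x+sa_x\ge m_0\qquad(x\in F^c).
\end{equation}
Set $u_x=b_x/(b_x+sa_x)\in[0,1]$, and note that $u_g=1$. Apply \eqref{leb} with the fields raised by $\varepsilon w$, divide by $\varepsilon$ and let $\varepsilon\to0$. Together with \eqref{ab}, this gives
\[
\sum_vw_v\av{\sigma_v;\sigma_x\sigma_y}\ge|a_xb_y-a_yb_x|\ge\frac{m_0^2}s\,|u_x-u_y|.
\]
For $y=g$ the first inequality is an identity. Multiply by $J_{xy}$ and sum over the edges off $F$; the left side becomes $X'(s)$. Moreover $b_v\ge m_0u_v$ by \eqref{ab}. Hence
\[
\frac s{m_0^2}X'(s)+\frac1{m_0}X(s)\ge\sum_{\{x,y\}\subset F^c}J_{xy}|u_x-u_y|+\sum_{v\in F^c}w_vu_v.
\]
For $0<z<1$ let $B_z=F\cup\{x\in F^c:u_x\le z\}$, a subset of $\La$. The right side above equals
\[
\int_0^1\big[J(B_z\setminus F,B_z^c)+w(B_z^c)\big]dz=\int_0^1\big[J(B_z,B_z^c)+t(B_z^c)\big]dz\ge M.
\]
The function $X$ is nonnegative and increasing. Integrating over $s\in[\beta_0,\beta_1]$ therefore yields $2\beta_1m_0^{-2}X(\beta_1)\ge(\beta_1-\beta_0)M$, which is \eqref{isoeq}. \qed

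\subsection{Estimates on the clusters that avoid the ghost}

Let $A\subset\La$, possibly empty, and let $t:A^c\to[0,\infty)$. For $F\subset\La\setminus A$ define
\begin{equation}
Y_A(F)=\sum_{v\in(A\cup F)^c}J(F,v)\,m_v(A\cup F),\qquad T_A(F)=\sum_{v\in(A\cup F)^c}t_v\,m_v(A\cup F).
\end{equation}
Sample $\omega$ from $\phi_A$. Independently, mark each $v\in A^c$ with probability $1-e^{-t_v}$. Let $\cF$ be the union of the clusters of $\omega$ that contain a mark.

\begin{proposition}\label{spr}
We have
\begin{equation}\label{spreq}
\EE\Big[\one\{g\notin\cF\}\exp\big(\delta Y_A(\cF)+T_A(\cF)\big)\Big]\le1.
\end{equation}
Consequently, if $M\ge1$ and $\gamma$ satisfy
\begin{equation}\label{crit}
\delta Y_A(F)+T_A(F)\ge\gamma+M^2t(F)\qquad\text{for all }F\subset\La\setminus A,
\end{equation}
then
\begin{equation}\label{lap}
\phi_A\Big[e^{-t(I)}\prod_{K\ne I}\cosh\big(Mt(K)\big)\Big]\le e^{-\gamma},
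\end{equation}
where $K$ runs over the clusters of $\omega$ other than the cluster $I$ of $g$.
\end{proposition}

\pf Replace each edge $e$ by two parallel edges: a strong one with coupling $\beta_1J_e$ and a weak one with coupling $\delta J_e$. Take the random cluster measure of this multigraph. Declaring $e$ open when at least one copy is open gives back $\phi_A$.

Let $I'$ be the cluster of $g$ formed by the strong edges alone. Delete $I'$, and let $\cF'$ be the union of the marked clusters of what remains. The sets $I'$ and $\cF'$ are determined by the strong edges, the marks outside $I'$, and the weak edges with no endpoint in $I'$. Condition on these data.

The event $g\notin\cF$ requires that $I'$ carry no mark and that all weak edges between $\cF'$ and $I'$ be closed. When it occurs, $\cF=\cF'$. By the upper bound in \eqref{fe}, applied to the weak edges, its conditional probability is at most $\exp(-t(I')-\delta J(\cF',I'))$. Thus
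\begin{equation}\label{touch}
\EE\Big[\one\{g\notin\cF\}\exp\big(\delta J(\cF,I')+t(I')\big)\Big]\le1.
\end{equation}

Now condition instead on the marks and on $\cF=F$, with $g\notin F$. The configuration off $A\cup F$ has the random cluster law of the multigraph off $A\cup F$. Given its weak edges, its strong edges follow the random cluster law at $\beta_1$ with some vertices wired together. That law dominates the one without wirings. So each $v\in(A\cup F)^c$ lies in $I'$ with conditional probability at least $m_v(A\cup F)$. Jensen's inequality turns \eqref{touch} into \eqref{spreq}.

Assume \eqref{crit}. Then $\EE[\one\{g\notin\cF\}e^{M^2t(\cF)}]\le e^{-\gamma}$. Averaging over the marks, we obtain
\[
\phi_A\Big[e^{-t(I)}\prod_{K\ne I}\Big(1+(1-e^{-t(K)})(e^{M^2t(K)}-1)\Big)\Big]\le e^{-\gamma}.
\]
For $x\ge0$ and $M\ge1$,
\[
\cosh(Mx)-1=\tfrac12(1-e^{-Mx})(e^{Mx}-1)\le M(1-e^{-x})(e^{Mx}-1)\le(1-e^{-x})(e^{M^2x}-1).
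\]
This proves \eqref{lap}. \qed

We record a first consequence for Section 5. Take $A=\emptyset$ and $t=\one_{\{o\}}$. With probability $1-e^{-1}>1/2$ the site $o$ is marked, and then $\cF$ is its cluster $K_o$. Proposition \ref{iso} with zero weights and \eqref{isop} give $Y_\emptyset(F)\ge c_0\kappa|F|^\alpha$. Hence, by \eqref{spreq},
\begin{equation}\label{tail}
\phi\big(|K_o|=n,\ g\notin K_o\big)\le2\exp(-c_1\kappa n^\alpha).
\end{equation}

\subsection{The exposed part of the boundary of $A$}

From now on $A$ is the set in part (a) of the lemma. We put
\begin{equation}\label{par}
k=|A|,\qquad\zeta=\frac{c_0\kappa}2\,k^{\alpha-1},\qquad\lambda=\frac{c_1^2\kappa}4\,k^{\alpha-1}.
\end{equation}
The set $A$ may enclose large cavities. In the model off $A$, a cavity can take either sign at little cost, so its spins say nothing about the ghost. The next proposition discards such regions while keeping enough of the boundary.

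\begin{proposition}\label{shield}
There is a set $U\subset A^c$ such that, for every $F\subset\La\setminus A$,
\begin{align}
Y_A(F)&\ge\zeta\,J(A,F\cap U),\label{s1}\\
Y_A(F)+\sum_{v\in U\setminus F}J(A,v)\,m_v(A\cup F)&\ge\zeta k.\label{s2}
\end{align}
\end{proposition}

\pf Let $F_0$ minimize $Y_A(F)-\zeta J(A,F)$ over the subsets $F$ of $\La\setminus A$, and set $U=(A\cup F_0)^c$. Comparison with the empty set gives $Y_A(F_0)\le\zeta J(A,F_0)\le\zeta k$. Since magnetizations decrease when sites are deleted,
\[
Y_A(F_0\cup F)\le Y_A(F_0)+Y_A(F).
\]
By minimality, the left side is at least $Y_A(F_0)+\zeta J(A,F\setminus F_0)$. This proves \eqref{s1}.

Next apply Proposition \ref{iso} with zero weights to $A\cup F_0\cup F$, whose complement is $U\setminus F$. By \eqref{isop},
\[
Y_A(F_0\cup F)+\sum_{v\in U\setminus F}J(A,v)\,m_v(A\cup F_0\cup F)\ge c_0\kappa k^\alpha=2\zeta k.
\]
The first term is at most $\zeta k+Y_A(F)$, and $m_v(A\cup F_0\cup F)\le m_v(A\cup F)$. This proves \eqref{s2}. \qed

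\subsection{Estimate on $Q(A)$}

Let $\sigma$ have law $\PP^+_\La$, and let $\sigma'$ be an independent sample of the model off $A$.

\begin{proposition}\label{xor}
For any $U\subset A^c$ and $0\le\lambda\le\beta$,
\begin{equation}\label{xoreq}
Q(A)\le\EE\exp\Big(-\lambda\sum_{u\in A,\ v\in U}J_{uv}\,\sigma_u\sigma'_v\Big).
\end{equation}
\end{proposition}

\pf For $v\in A^c$ put $\tau_v=\sigma_v\sigma'_v$, so that $\tau_g=1$. Up to normalization, the right side of \eqref{xoreq} is $\sum_{\tau,\sigma}\exp(\sum_{\{x,y\}}\beta J_{xy}\,\theta_{xy}\,\sigma_x\sigma_y)$, where
\[
\theta_{xy}=\begin{cases}1+\tau_x\tau_y& \text{if }x,y\in A^c,\\ 1-\lambda\tau_y/\beta&\text{if }x\in A,\ y\in U,\\ 1&\text{for all other edges.}\end{cases}
\]
Expanding the exponential and summing over $\sigma$ gives a constant times
\begin{equation}\label{exp}
\sum_{\partial\mathbf m=\emptyset}W(\mathbf m)\sum_\tau\ \prod_{\{x,y\}\subset A^c}(1+\tau_x\tau_y)^{\mathbf m_{xy}}\prod_{u\in A,\ v\in U}(1-\lambda\tau_v/\beta)^{\mathbf m_{uv}}.
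\end{equation}

Suppose first that $\lambda=0$. By the binomial formula, the sum over $\tau$ is $2^{|\La\setminus A|}$ times the sum of $\prod_e\binom{\mathbf m_e}{\n'_e}$ over the sourceless currents $\n'\le\mathbf m$ off $A$. Thus the term indexed by $\mathbf m$ is proportional to $\PP(\n+\n'=\mathbf m)$.

For general $\lambda$, the first product in \eqref{exp} vanishes unless $\tau$ is constant on the clusters of $\mathbf m$ off $A$, and it takes the same value for all such $\tau$. So the right side of \eqref{xoreq} equals $\EE f(\n+\n')$, where $f(\mathbf m)$ is the average of the second product. In this average $\tau$ is $+1$ on the cluster of $g$ and is an independent fair sign on each other cluster of $\mathbf m$ off $A$.

We have $f\ge0$ because $\lambda\le\beta$. If $A\nleftrightarrow g$ in $\mathbf m$, no current joins $A$ to the cluster of $g$. Then $f(\mathbf m)$ is a product, over the other clusters, of factors
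\[
\tfrac12\big[(1-\lambda/\beta)^j+(1+\lambda/\beta)^j\big]\ge1,\qquad j\ge0.
\]
Hence $f(\mathbf m)\ge\one\{A\nleftrightarrow g\text{ in }\mathbf m\}$. \qed

We use \eqref{xoreq} with the set $U$ of Proposition \ref{shield} and the value $\lambda$ of \eqref{par}. This is allowed, since $\lambda\le\delta/4\le\beta$. The two replicas are treated in turn.

\medskip\noindent\underline{\it The replica $\sigma$}

\smallskip\noindent We claim that if $0\le t_u\le\lambda$ on $A$ and $t=0$ elsewhere, then
\begin{equation}\label{first}
\Big\langle\exp\Big(-\sum_{u\in A}t_u\sigma_u\Big)\Big\rangle^+_\La\le e^{-c_1t(A)}.
\end{equation}
Indeed, for any $B\subset\La$,
\[
J(B,B^c)\ge\kappa|B\cap A|^\alpha\ge\kappa k^{\alpha-1}|B\cap A|\ge\frac4{c_1^2}\,t(B)\ge\Big(1+\frac1{c_1}\Big)t(B).
\]
Hence $J(B,B^c)+t(B^c)\ge t(A)+t(F)/c_1$ whenever $B\supset F$. By Proposition \ref{iso} and $\delta\le1$,
\[
\delta Y_\emptyset(F)+T_\emptyset(F)\ge c_1t(A)+t(F)\qquad\text{for all }F\subset\La.
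\]
This is \eqref{crit} for the whole graph, with $M=1$ and $\gamma=c_1t(A)$. The left side of \eqref{first} equals $\phi[e^{-t(I)}\prod_{K\ne I}\cosh t(K)]$, so \eqref{lap} proves the claim.

\medskip\noindent\underline{\it The replica $\sigma'$}

\smallskip\noindent Generate $\sigma'$ from a configuration with law $\phi_A$, and condition on this configuration and on $\sigma$. Averaging over the cluster signs, we bound the right side of \eqref{xoreq} by
\[
\EE\Big[\exp\Big(-\lambda\sum_{u\in A}J(u,I\cap U)\,\sigma_u\Big)\prod_{K\ne I}\cosh\big(\lambda J(A,K\cap U)\big)\Big].
\]
Now average over $\sigma$, using \eqref{first} with the weights $\lambda J(u,I\cap U)\le\lambda$. We obtain
\begin{equation}\label{second}
Q(A)\le\phi_A\Big[e^{-t(I)}\prod_{K\ne I}\cosh\big(t(K)/c_1\big)\Big],\qquad\text{where now }t_v=c_1\lambda\,J(A,v)\one\{v\in U\}.
\end{equation}
It remains to check \eqref{crit} for these weights. Since $c_1\lambda\le\delta/2$, the bounds \eqref{s1} and \eqref{s2} give
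\begin{align*}
\delta Y_A(F)+T_A(F)&\ge\frac\delta2\,Y_A(F)+c_1\lambda\Big(Y_A(F)+\sum_{v\in U\setminus F}J(A,v)\,m_v(A\cup F)\Big)\\
&\ge\frac{\delta\zeta}{2c_1\lambda}\,t(F)+c_1\lambda\zeta k.
\end{align*}
By \eqref{par}, $\delta\zeta/(2c_1\lambda)=c_1^{-2}$. So \eqref{crit} holds with $M=1/c_1$ and $\gamma=c_1\lambda\zeta k$. From \eqref{second} and \eqref{lap} we conclude that
\[
Q(A)\le e^{-c_1\lambda\zeta k}=\exp\Big(-\frac{c_0c_1^3\kappa^2}8\,k^{2\alpha-1}\Big).
\]
This proves part (a).

\section{Proof of Lemma \ref{key}, part (b)}

For a potential of infinite range there is no bound on the number of sites $x$ that a cluster of $k$ vertices can reach. We compare the sum over $x$ with the size of a single random set, and then bound that size.

Let $\omega$ be a random cluster configuration on the whole graph. For $A\subset\La$, let $\Cut(A)$ be the union of $A$ and of those clusters of $\omega$ off $A$ which avoid $g$ and are joined to $A$ by an open edge. Define
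\begin{equation}
\Gamma_k(\omega)=\max\big\{|\Cut(A)|:\ o\in A\subset\La,\ |A|\le k,\ A\text{ is connected by open edges inside }A\big\}.
\end{equation}

\begin{proposition}\label{norm}
$\displaystyle\sum_{x\ne o}\ \sum_{A\subset\La,\ |A|\le k}\rho_x(A)\le\phi[\Gamma_k]$.
\end{proposition}

\pf For a set $\eta$ of edges, let $\partial\eta$ be the set of its odd degree vertices in $\La$. If $o\leftrightarrow x$ in $\omega$, let $P^x_\omega$ be the uniform law on the sets $\eta\subset\omega$ with $\partial\eta=\{o,x\}$. If $o\leftrightarrow g$, let $P^g_\omega$ be the uniform law on the sets $\eta\subset\omega$ with $\partial\eta=\{o\}$. When nonempty, each of these families has $2^{|\omega|-|\La|+k(\omega)}$ elements.

Divide the random cluster weight of $\omega$ by this number and sum over $\omega\supset\eta$. The result is proportional to $\prod_{e\in\eta}\tanh(\beta J_e)$, which is also proportional to the total weight of the currents whose odd edges are $\eta$. The same computation for $\partial\eta=\emptyset$ identifies the normalization. Hence
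\[
\rho_x(A)=\phi\Big[\one\{o\leftrightarrow x\}\,P^x_\omega(\text{the $\eta$-cluster of $o$ is }A)\Big].
\]
Let $E_k$ be the event that the $\eta$-cluster of $o$ avoids $g$ and has at most $k$ vertices. It suffices to prove that, for each $\omega$,
\begin{equation}\label{quench}
\sum_{x\in\La\setminus\{o\}:\ x\leftrightarrow o}P^x_\omega(E_k)\le\Gamma_k(\omega).
\end{equation}
If $g\notin K_o$, the left side is at most $|K_o|=|\Cut(\{o\})|$ and we are done. Assume then that $o\leftrightarrow g$.

Order $\La$ and explore $\eta$ as follows. Put $A_0=\emptyset$ and $A_1=\{o\}$. Obtain $A_{j+1}$ by adding to $A_j$ the first vertex of $\La\setminus A_j$ joined to $A_j$ by an edge of $\eta$, if there is one; otherwise put $A_{j+1}=A_j$. The \emph{history at step $j$} consists of $A_j$ and the state in $\eta$ of all edges touching $A_j$. It determines $A_{j+1}$.

Fix $x\ne o$ connected to $o$, and hence to $g$. Then $x\notin\Cut(A_j)$ if and only if some open path from $x$ to $g$ avoids $A_j$. Consider a history at step $j$ for which such a path $\pi$ exists. The map $\eta\mapsto\eta\triangle\pi$ is a bijection between the supports of $P^x_\omega$ and $P^g_\omega$, and it changes no edge touching $A_j$. So this history has the same probability under both laws. The event $\{x\notin\Cut(A_j),\ x\in\Cut(A_{j+1})\}$ is a union of such histories. Summing over $0\le j<k$ gives
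\[
P^x_\omega\big(x\in\Cut(A_k)\big)=P^g_\omega\big(x\in\Cut(A_k)\big).
\]
Under $P^x_\omega$, on the event $E_k$, the set $A_k$ is the whole $\eta$-cluster of $o$, which contains $x$. Thus $P^x_\omega(E_k)\le P^g_\omega(x\in\Cut(A_k))$. The law on the right does not depend on $x$. Summing over $x$, we bound the left side of \eqref{quench} by the $P^g_\omega$-expectation of $|\Cut(A_k)|$, which is at most $\Gamma_k(\omega)$. \qed

We now bound $\phi[\Gamma_k]$. Fix $A\subset\La$ with $o\in A$ and $|A|\le k$, and let $I_A$ be the cluster of $g$ in $\omega$ off $A$. Condition on all edges except those between $A$ and $I_A$. This determines $\Cut(A)$ and the connections inside $A$. By the lower bound in \eqref{fe}, the remaining edges are all closed with conditional probability at least $e^{-2\beta k}$. If they are closed and $A$ is connected, then $K_o=\Cut(A)$ and $g\notin K_o$. Therefore
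\[
\phi\big(A\text{ is connected},\ |\Cut(A)|=n\big)\le e^{2\beta k}\,\phi\big(A\subset K_o,\ |K_o|=n,\ g\notin K_o\big).
\]
A set of $n$ points has at most $n^k$ nonempty subsets of size at most $k$. Summing over $A$ and using \eqref{tail}, we get
\[
\phi(\Gamma_k=n)\le2\exp\big(2\beta k+k\log n-c_1\kappa n^\alpha\big).
\]
For $n\ge C_1k^4$ we have
\[
2\beta k+k\log n\le(2\beta+4)\,k\,n^{1/4}\le(2\beta+4)\,C_1^{-1/4}n^{1/2}.
\]
Choose $C_1$ so large that the right side is at most $c_1\kappa n^\alpha/2$. Then
\[
\phi[\Gamma_k]\le C_1k^4+\sum_{n\ge1}2n\exp(-c_1\kappa n^\alpha/2)\le Ck^4.
\]
With Proposition \ref{norm}, this proves part (b) and completes the proof of Lemma \ref{key}.

\end{document}
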